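# Semisimple groups with the formal character of an irreducible representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G\subset \mathrm{GL}(V)$ be a connected semisimple complex group acting irreducibly. We study the connected semisimple subgroups of $\mathrm{GL}(V)$ that share a maximal torus with $G$. Hui and Yu recently listed them for $G$ of type $A$. We list them for every highest weight in types $B$, $E_6$, $E_7$, $E_8$ and $G_2$, and under explicit conditions on the highest weight in types $C$, $D$ and $F_4$. For almost simple $G$ of any type and any highest weight, we find those of dimension at least $\dim G$. As an application, we bound the monodromy groups of a compatible system at all primes in terms of one irreducible member.

## Introduction

The *formal character* of a reductive subgroup of $\mathrm{GL}_N$ is the conjugacy class of its maximal tori. Serre [Se] showed that the algebraic monodromy groups of a semisimple compatible system of Galois representations all have the same formal character. Hui [Hu] showed the same for their semisimple parts. This leads to the following problem, which goes back to Larsen–Pink [LP, §4] and is the irreducible case of [HY, Q1′].

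**Problem 1.** Let $G\subset\mathrm{GL}(V)$ be a connected semisimple complex group acting irreducibly, with maximal torus $T$. Find all connected semisimple $H\subset \mathrm{GL}(V)$ having $T$ as a maximal torus.

We call such an $H$ a *mate* of $G$. Semisimple subgroups of $G$ containing $T$ are mates, but there can be others. Larsen and Pink [LP, Thm. 4] found the mates that act irreducibly. For compatible systems one needs the reducible mates too, since irreducibility is not known to pass from one prime to another. Hui and Lee treated products of groups of type $A_1$ (see [HY, §1.1.2]), and Hui and Yu [HY, Thm. 1.2] solved Problem 1 for all $G$ of type $A$. Half-spin representations are treated in [HS]. Here we consider all Lie types.

We need some notation. An almost simple factor of $(G,V)$ is *cubic of side $d$* if it is $A_1$ in its $d$-dimensional representation, or if $d=2$ and it is $B_m$ in its spin representation. A *cluster* is either one non-cubic factor, or the product of all cubic factors of a given side.

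In the classical types we write the highest weight as $\lambda=(\lambda_1,\dots,\lambda_n)$ in the usual basis $e_i$. For $I\subset\{1,\dots,n\}$, define the *blocks*
$$D_I=\{\pm e_i\pm e_j: i\ne j\in I\},\qquad B_I=D_I\cup\{\pm e_i:i\in I\},\qquad C_I=D_I\cup\{\pm 2e_i:i\in I\}.$$
The reduced rank $n$ subsystems of $BC_n$ are the unions of blocks over a partition of $\{1,\dots,n\}$, where $D$-blocks have size at least 2. A mate is determined up to conjugacy by its set of roots $\Sigma$.

**Theorem A.** *Up to conjugacy, the mates of $G$ are the tensor products of mates of its clusters. If $G$ is almost simple with highest weight $\lambda$, its mates are as follows, up to conjugacy.*

- **(A1)** *Let $G$ have type $A_n$ $(n\ge2)$, $D_n$ $(n\ge 4)$, $E_6$, $E_7$ or $E_8$. In types $A_2$, $A_3$ and $D_n$, assume that no nontrivial diagram automorphism fixes $\lambda$. Then every mate is a subgroup of $G$.*
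- **(A2)** *In type $B_n$ with $\lambda$ half-integral, $\Sigma$ is any union of $B$- and $D$-blocks.*
- **(A3)** *In type $B_n$ with $\lambda$ integral, $\Sigma$ is any union of $B$-, $C$- and $D$-blocks with at most one $B$-block, or with at most two if $\lambda_1=\dots=\lambda_n$.*
- **(A4)** *In type $D_n$ $(n\ge4)$, let $\lambda$ have $k<n$ nonzero parts, none equal to $1$. If $n=4$, exclude $\lambda=(m,m,0,0)$. Then $\Sigma$ is any union of $C$- and $D$-blocks whose $C$-blocks have total size at most $n-k$.*
- **(A5)** *In type $G_2$, let $a$ be the Dynkin label of $\lambda$ at the short simple root. There is a mate not contained in $G$ exactly when $a\equiv2\pmod 3$. Its roots are the short roots of $G$.*
- **(A6)** *In type $C_n$ $(n\ge3)$ or $F_4$, let $a$ and $b$ be the labels at the short and long ends of the double bond. If $a$ is even and $b>0$, then every mate is a subgroup of $G$.*

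**Remark.** A cubic cluster of side 2 has the character of a spin representation, so (A2) covers it. Hence Theorem A and [HY] solve Problem 1 unless $G$ has one of the following factors:

- $D_n$ $(n\ge 4)$ with, up to diagram automorphisms, $\lambda_n=0$ and some $\lambda_i=1$, or $\lambda=(m,m,0,0)$;
- $C_n$ $(n\ge 3)$ or $F_4$, with $a$ odd or $b=0$.

We do not obtain the full list of mates for these factors.

The next result has no restriction on the highest weight.

**Theorem B.** *Let $G$ be almost simple. The mates $H$ with $\dim H\ge\dim G$ that are not conjugate to $G$ are exactly the following, up to diagram automorphisms of $G$.*

- **(B1)** *$G=B_n$ $(n\ge1)$ with $\lambda$ integral, and $H=C_n$.*
- **(B2)** *$G=A_2$ with labels $(r,r)$, and $H=A_2$ (for $r\le3$) or $H=G_2$ (for $r\le2$).*
- **(B3)** *$G=D_n$ $(n\ge3)$ and $H=C_n$, where $\lambda_n=0$ and adjacent nonempty columns of the Young diagram of $\lambda$ have lengths of opposite parity.*
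- **(B4)** *$G=D_4$ with $\lambda=(1,1,0,0)$, $(2,1,1,0)$ or $(3,2,1,0)$, and $H=D_4$ or $B_4$; also $H=F_4$ for the first and third weights.*
- **(B5)** *$G=C_4$ with $\lambda=(1,1,0,0)$ or $(3,2,1,0)$, and $H=B_4$ or $F_4$.*

The cases with $G$ of type $A$ are due to Hui–Lee and Hui–Yu. In the range left open by (A4), a different kind of condition appears.

**Theorem C.** *Let $\lambda$ be a nonzero partition with fewer than $n$ parts, viewed as a highest weight of $D_n$. If there is a mate with roots $\pm2e_1,\dots,\pm2e_n$, then*
$$\lambda_i\le 1+\sum_{j>i}\lambda_j\quad\text{for all } i.$$
*Conversely, if $\lambda$ satisfies these inequalities, such a mate exists for all sufficiently large $n$.*

For the application, let $\{\rho_{\mathfrak l}\}$ be a semisimple compatible system of $N$-dimensional representations of the absolute Galois group of a number field. Let $G_{\mathfrak l}\subset\mathrm{GL}_N$ be the derived group of the connected algebraic monodromy group of $\rho_{\mathfrak l}$, viewed over $\mathbb C$.

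**Theorem D.** *Suppose that $G=G_{\mathfrak l_0}$ is irreducible for some $\mathfrak l_0$ and has at most one cubic factor of side 2.*

- **(D1)** *Suppose that each factor of $G$ is as in (A1) or (A6), or is $G_2$ with $a\not\equiv2\pmod3$, or is $A_1$ in even dimension. Then every $G_{\mathfrak l}$ is conjugate to a subgroup of $G$ of full rank.*
- **(D2)** *Suppose that no factor of $G$ appears in (B1)–(B5). Then $\dim G_{\mathfrak l}\le\dim G$ for every $\mathfrak l$, with equality only if $G_{\mathfrak l}$ is conjugate to $G$.*

For example, if $G_{\mathfrak l_0}$ is $E_6$, $E_7$ or $E_8$ in any irreducible representation, then every $G_{\mathfrak l}$ lies in a conjugate of that group.

Here is an outline of the argument. The roots of all mates lie in a single root system $\Psi$. The character of $V$ is a virtual character for every subsystem of $\Psi$, and the task is to decide when it is a true character. We prove positivity by finding another object with the same character, such as a module over $\mathfrak{osp}(1|2n)$, or by a branching formula. We disprove it by finding a negative multiplicity on or next to a face of the weight polytope.

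**Structure of the paper.** Sections 1 and 2 reduce Problem 1 to a positivity question for one cluster. This reduction is due to Larsen–Pink, Yu and Hui–Yu (see [HY, §2]), and we include short proofs. Section 3 treats type $B$. Section 4 treats type $D$ and proves Theorem C. Section 5 treats types $C$, $F_4$ and $G_2$. Theorems A, B and D are proved in Section 6.

## 1. Notation and preliminaries

Throughout we use the following notation.

- $X$ is the character group of $T$, and $\chi\in\mathbb Z[X]$ is the character of $V$.
- $\Phi$ is the root system of $G$, and $Q=\mathbb Z\Phi$. Since $V$ is faithful and irreducible, $Q$ is generated by the differences of weights.
- $\mathrm{Aut}(\chi)$ is the finite group of automorphisms of $X$ fixing $\chi$.
- $X_{\mathbb R}$ carries the inner product dual to $\sum_\nu \nu(x)\nu(y)$, summed over the weights with multiplicity. It is $\mathrm{Aut}(\chi)$-invariant. We put $\alpha^\vee=2\alpha/(\alpha,\alpha)$.

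Define
$$\Psi=\{\alpha\in Q\smallsetminus\{0\}:\ (X,\alpha^\vee)\subset\mathbb Z,\ s_\alpha\in\mathrm{Aut}(\chi)\}.$$
This set is finite, because $|\alpha||\alpha^\vee|=2$ and both vectors lie in fixed lattices. It is stable under $\mathrm{Aut}(\chi)$. So it is a root system, possibly non-reduced, and it contains $\Phi$.

A *subsystem* is a reduced subset $\Sigma\subset\Psi$ stable under its own reflections. It need not be closed under addition. It defines a connected reductive group $H_\Sigma$ with maximal torus $T$, and $\chi$ is a virtual character of $H_\Sigma$. We say that $\chi$ is *$\Sigma$-effective* if it is the character of a representation of $H_\Sigma$.

**Lemma 1.1.** *The root systems of the mates of $G$ are the full-rank subsystems $\Sigma$ for which $\chi$ is $\Sigma$-effective. Mates with the same roots are conjugate.*

*Proof.* A root of a mate is a difference of two weights, and its reflection fixes $\chi$. So it lies in $\Psi$.

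Conversely, a representation of $H_\Sigma$ with character $\chi$ is faithful on $T$, hence faithful. It can be identified with $V$ as a $T$-module. The last assertion holds because a representation is determined by its character. ∎

For a linear form $\xi$ on $X_{\mathbb R}$, the *face* $\chi_\xi$ is the sum of the terms of $\chi$ on which $\xi$ is maximal.

**Lemma 1.2.** *Let $\chi$ be $\Sigma$-effective. Then $\chi$ is effective for every closed subsystem of $\Sigma$, and $\chi_\xi$ is effective for $\Sigma\cap\ker\xi$.*

*Proof.* Closed subsystems correspond to subgroups. The Levi subgroup with roots $\Sigma\cap\ker\xi$ preserves each eigenspace of $\xi$. ∎

Recall that for dominant $\xi$, the face $\chi_\xi$ is the irreducible character with highest weight $\lambda$ of the corresponding Levi subgroup of $G$.

We use the determinantal form of Weyl's formula [FH, §24.2]. Put
$$W_l(z)=\sum_{|k|\le l}z^k,\qquad U_l(z)=\frac{z^{l+1}-z^{-l-1}}{z-z^{-1}},\qquad T_l(z)=z^l+z^{-l}\ (l\ge1),\qquad T_0=1.$$
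Let $x_j=z_j+z_j^{-1}$ and $\Delta=\prod_{i<j}(x_i-x_j)$. For a partition $\lambda$, put $l_i=\lambda_i+n-i$ and
$$so_\lambda=\frac{\det W_{l_i}(z_j)}{\Delta},\qquad sp_\lambda=\frac{\det U_{l_i}(z_j)}{\Delta},\qquad o_\lambda=\frac{\det T_{l_i}(z_j)}{\Delta}.\tag{1.1}$$
These are the irreducible characters of $B_n$, $C_n$ and $D_n$, except that $o_\lambda$ is a sum of two irreducible characters when $\lambda_n\neq 0$.

We write $[M]f$ for the coefficient of $M$ in $f$. In all three families,
$$[z_1^{\lambda_1}\cdots z_k^{\lambda_k}]\,\chi_\lambda=\chi_{(\lambda_{k+1},\dots,\lambda_n)}(z_{k+1},\dots,z_n).\tag{1.2}$$
Finally, $s_\lambda$, $h_m$ and $p_m$ are the Schur, complete and power sum symmetric functions.

## 2. Reduction to clusters

Let $\Psi_i$ be the irreducible components of $\Psi$, and put $\Phi_i=\Phi\cap\Psi_i$. Then $\chi=\prod_i\chi_i$, where $\chi_i$ is an irreducible character for $\Phi_i$.

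**Lemma 2.1.** *The system $\Phi_i$ contains all shortest roots of $\Psi_i$. So if $\Phi_i\ne\Psi_i$, one of the following holds:*

1. *$\Psi_i$ is $B_n$ or $BC_n$, and $\Phi_i$ is a union of $B$-blocks;*
2. *$(\Psi_i,\Phi_i)$ is $(C_n,D_n)$ with $n\ge3$, or $(G_2,A_2)$, $(F_4,D_4)$ or $(F_4,C_4)$.*

*Proof.* Since $\mathbb Z\Psi=Q$, we have $\mathbb Z\Psi_i=\mathbb Z\Phi_i$. The minimal vectors of the root lattice of an irreducible root system are its shortest roots. The lattice $\mathbb Z\Phi_i$ is the orthogonal sum of the root lattices of the components of $\Phi_i$. A minimal vector of this sum lies in one summand, so it belongs to $\Phi_i$. The list follows from the classification of root systems. ∎

**Proposition 2.2.** *Up to conjugacy, the mates of $G$ are the tensor products of mates of its clusters.*

*Proof.* A subsystem $\Sigma$ is the union of the sets $\Sigma_i=\Sigma\cap\Psi_i$. The $\Sigma$-multiplicities of $\chi$ are products of $\Sigma_i$-multiplicities of the $\chi_i$. Each $\chi_i$ has some positive multiplicity, since its degree is positive. So $\chi$ is effective if and only if every $\chi_i$ is.

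It remains to show that each $\Phi_i$ lies in one cluster. Suppose that $\Phi_i$ is reducible. By Lemma 2.1, $\chi_i$ is symmetric in $z_1,\dots,z_n$ and is a product of Laurent polynomials in at least two disjoint sets of variables.

If an irreducible factor of $\chi_i$ involved two variables, some permutation of it would involve variables from two different sets. This is impossible by unique factorization. Hence $\chi_i=\prod_j f(z_j)$.

Taking a face shows that $f$ is an irreducible character of $A_1$, say of degree $2q+1$. If $\Phi_i$ has a block of size at least 2, another face shows that $f(z)f(z')$ is the irreducible $B_2$-character of highest weight $(q,q)$. Comparing degrees gives
$$(2q+1)^2=(2q+1)(2q+2)(2q+3)/6,$$
so $q=1/2$. In every case the factors in $\Phi_i$ are cubic of side $2q+1$. ∎

## 3. Type $B$

**Proposition 3.1.** *Assertion (A2) holds.*

*Proof.* Here $\Psi=B_n$, because $(2e_i)^\vee$ is not integral on $X$. Weyl's formula gives
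$$\chi=\prod_j(z_j^{1/2}+z_j^{-1/2})\cdot sp_{\lambda-(1/2,\dots,1/2)}.$$
Restrict the symplectic character to a subgroup $\prod_r \mathrm{Sp}_{2n_r}$, and apply the same formula to each factor. This shows that $\chi$ is effective for every union of $B$-blocks. Since $D_I$ is closed in $B_I$, Lemma 1.2 completes the proof. ∎

For the rest of this section $\lambda$ is integral, so $\Psi=BC_n$.

**Lemma 3.2.** *The character $so_\lambda$ is effective for every union of blocks with at most one $B$-block.*

*Proof.* Let $a$, $c$, $d$ be the total sizes of the $B$-, $C$- and $D$-blocks. By Lemma 1.2, we may assume that there is at most one block of each kind. Restricting to $\mathrm{SO}_{2(a+c)+1}\times\mathrm{SO}_{2d}$ reduces us to $d=0$.

The finite-dimensional irreducible modules of the Lie superalgebra $\mathfrak{osp}(1|2n)$ are indexed by the partitions $\lambda$ with at most $n$ parts, and their characters are the $so_\lambda$ ([Ka], [RS]). Restrict such a module to $\mathfrak{osp}(1|2a)\oplus\mathfrak{sp}(2c)$ and decompose it under the second summand. Each multiplicity space is a finite-dimensional $\mathfrak{osp}(1|2a)$-module. Hence $so_\lambda$ is a sum of products $so_\mu\, sp_\nu$. ∎

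**Lemma 3.3.** *The character $so_{(m^n)}$ is effective for every union of blocks with two $B$-blocks.*

*Proof.* We use the dual Cauchy identity and the integration argument of Bump–Gamburd [BG]; related formulas for rectangular shapes are in [Ok]. For $\mu\subset(m^n)$, put $\mu^c=(n-\mu'_m,\dots,n-\mu'_1)$. Let $y_k=t_k+t_k^{-1}$ for $1\le k\le m$.

Write the Vandermonde determinant of $x_1,\dots,x_n,y_1,\dots,y_m$ in the basis $W_0,W_1,\dots$. Laplace expansion gives
$$\prod_{j,k}(x_j-y_k)=\sum_{\mu\subset(m^n)}(-1)^{|\mu^c|}\,so_\mu(z)\,so_{\mu^c}(t).$$
So the integral of the left side over $t\in\mathrm{SO}(2m+1)$ is $so_{(m^n)}(z)$.

Now split the variables $z_j$ into two sets $Z$ and $Z'$, and apply the identity to each set before integrating. Orthogonality of characters gives
$$so_{(m^n)}(Z,Z')=\sum_{\mu^c=\nu^c}so_\mu(Z)\,so_\nu(Z').$$
Apply Lemma 3.2 to both factors. ∎

The obstructions come from a computation in rank two.

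**Lemma 3.4.** *For integers $p\ge q\ge0$, write $so_{(p,q)}=\sum_{i,j\ge0}c_{ij}W_i(z_1)W_j(z_2)$. Then*
$$c_{ij}=\begin{cases}1&\text{if } p+q-i-j\text{ is even},\ i+j\le p+q,\ |i-j|\le p-q,\\ -1&\text{if } p+q-i-j\text{ is odd},\ i+j<p-q,\\ 0&\text{otherwise.}\end{cases}$$
*In particular, $so_{(p,q)}$ is not effective for $\{\pm e_1,\pm e_2\}$ when $p>q$.*

*Proof.* The number $c_{ij}$ is the coefficient of $z_1^{i+1/2}z_2^{j+1/2}$ in
$$so_{(p,q)}\,(z_1^{1/2}-z_1^{-1/2})(z_2^{1/2}-z_2^{-1/2}).$$
By Weyl's formula, this product is the difference of the $D_2$-characters with highest weights $(p+\frac12,q+\frac12)$ and $(p+\frac12,-q-\frac12)$.

The $D_2$-character of highest weight $(u,v)$ is the sum of the monomials $z_1^sz_2^t$ with $|s\pm t|\le u\pm v$ and $s\pm t\equiv u\pm v \pmod 2$, for both signs. The formula follows. ∎

**Proposition 3.5.** *Assertion (A3) holds.*

*Proof.* Lemmas 3.2 and 3.3 provide the listed mates. We must exclude all others.

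Expanding (1.1) along its first column gives
$$[z_1^{\lambda_1-1}]\,so_\lambda=\Big(1+\sum_{j\ge2}x_j\Big)so_{(\lambda_2,\dots,\lambda_n)}-\delta_{\lambda_1,\lambda_2}\,so_{(\lambda_1+1,\lambda_3,\dots,\lambda_n)}.\tag{3.1}$$

For a virtual character $f$ of $B_1\times B_1$ in the variables $z_{n-1},z_n$, let $I(f)$ be the multiplicity of the trivial character. By Lemma 3.4, $so_{(m,m)}=\sum_{j\le m}W_j(z_{n-1})W_j(z_n)$. Also $1+x_{n-1}+x_n=W_1(z_{n-1})+W_1(z_n)-1$. Together with Lemma 3.4, this gives
$$I(so_{(m,m)})=1,\qquad I\big((1+x_{n-1}+x_n)so_{(m,m)}\big)=-1,\qquad I(so_{(m+1,m)})=-1.$$
Put $J=[z^{m-1}]\,so_{(m,m,m)}(z,z_{n-1},z_n)$. By (3.1), $I(J)=0$.

*Case 1: $\Sigma$ has at least two $B$-blocks, and $\lambda$ is not rectangular.* After permuting coordinates, $\{\pm e_{n-1},\pm e_n\}$ is closed in $\Sigma$. So it is enough to find a coefficient of $so_\lambda$ in $z_1,\dots,z_{n-2}$ that is not effective for $B_1\times B_1$.

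If $\lambda_{n-1}>\lambda_n$, use (1.2) and Lemma 3.4. Otherwise put $m=\lambda_n$, and let $k\le n-2$ be the last index with $\lambda_k>m$. By (1.2) and (3.1),
$$[z_1^{\lambda_1}\cdots z_{k-1}^{\lambda_{k-1}}z_k^{\lambda_k-1}]\,so_\lambda=\Big(1+\sum_{j>k}x_j\Big)so_{(m^{n-k})}.$$
By (1.2) and symmetry, the coefficient of $(z_{k+1}\cdots z_{n-2})^m$ on the right is
$$(1+x_{n-1}+x_n)so_{(m,m)}+(n-2-k)J.$$
On this coefficient, $I$ takes the value $-1$.

*Case 2: $\Sigma$ has at least three $B$-blocks, and $\lambda=(m^n)$ with $m\ge1$.* If $\chi$ were $\Sigma$-effective, then $so_{(m,m,m)}$ would be effective for $B_1^3$. But its coefficient of $W_{m-1}(z)$ is $J-so_{(m,m)}$, on which $I$ takes the value $-1$. ∎

## 4. Type $D$

In this section $\lambda_n=0$, so $\chi=o_\lambda$. We write $C_1^n=\{\pm2e_1,\dots,\pm2e_n\}$. The first lemma is a form of the classical branching rule. For $n=3$, compare [HY, Thm. 5.6].

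**Lemma 4.1.** *If $\lambda$ has at most $n-c$ nonzero parts, then*
$$o_\lambda=\sum_{\mu\subset\lambda}o_\mu(z_1,\dots,z_{n-c})\;s_{\lambda/\mu}(z_{n-c+1}^{\pm1},\dots,z_n^{\pm1}).$$
*In particular, $o_\lambda$ is effective for $D_{n-c}\times C_c$.*

*Proof.* By induction it suffices to treat $c=1$. Since $l_n=0$, the last row of the determinant in (1.1) consists of ones. Subtract the last column from the others, and use
$$\frac{T_l(z_j)-T_l(z_n)}{x_j-x_n}=\sum_{k=0}^{l-1}T_k(z_j)\,U_{l-1-k}(z_n).$$
This follows from the series $\sum T_lt^l=(1-t^2)/(1-xt+t^2)$ and $\sum U_lt^l=1/(1-xt+t^2)$.

By Cauchy–Binet, the coefficient of $o_\mu$ is $\det\big(h_{\lambda_i-\mu_j-i+j}(z_n,z_n^{-1})\big)$, which equals $s_{\lambda/\mu}(z_n,z_n^{-1})$. For the last assertion, restrict the $\mathrm{GL}_{2c}$-character $s_{\lambda/\mu}$ to $\mathrm{Sp}_{2c}$. ∎

Write $o_\lambda=\sum_\mu c_\mu\prod_rU_{\mu_r}(z_r)$. Littlewood's identity in variables $t_1,\dots,t_n$ is
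$$\sum_\lambda o_\lambda(z)s_\lambda(t)=\prod_{i\le j}(1-t_it_j)\prod_{i,r}(1-t_iz_r)^{-1}(1-t_iz_r^{-1})^{-1}.$$
Put $A_m=\sum_{b\ge0}s_{(m+b,b)}(t)$. Applying Cauchy's identity for each $r$ gives
$$c_\mu=[s_\lambda]\ \prod_{i\le j}(1-t_it_j)\prod_{r=1}^nA_{\mu_r}.\tag{4.1}$$

**Lemma 4.2.** *Let $n\ge2$ and $s=\lambda_2+\dots+\lambda_n$. If $\lambda_1\ge s+2$, then $o_\lambda$ is not $C_1^n$-effective.*

*Proof.* Take $\mu=(\lambda_1-s-2,0,\dots,0)$. By (4.1), $c_\mu$ is the coefficient of $t^\lambda$ in
$$\prod_{i\le j}(1-t_it_j)\prod_rA_{\mu_r}\prod_{i<j}(1-t_j/t_i).$$
Give $t_1$ degree $1$ and every other $t_i$ degree $-1$. Then $t^\lambda$ has degree $\mu_1+2$.

The series $A_m$ has top degree $m$, with top part $t_1^m\prod_{j>1}(1-t_1t_j)^{-1}$. The factor $1-t_1^2$ has top degree 2, and all other factors have top degree 0. So only the top parts contribute, and
$$c_\mu=-[t^\lambda]\ t_1^{\mu_1+2}\prod_{j>1}(1-t_1t_j)^{-(n-1)}\prod_{1<i<j}(1-t_j/t_i)=-s_{(\lambda_2,\dots,\lambda_n)}(1^{n-1}).$$
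The last step is Cauchy's identity. Thus $c_\mu<0$. ∎

*Proof of Theorem C.* The inequalities are necessary by (1.2) and Lemma 4.2.

Assume that they hold. By symmetry we may take $\mu$ to be a partition. If $c_\mu\ne0$, then $\mu+2\sum_{i\in S}e_i$ is a weight of $o_\lambda$ for some set $S$. Hence $|\lambda|-|\mu|=2d$ for an integer $d\ge0$, and the partial sums of $\mu$ are at most those of $\lambda$. There are finitely many such $\mu$, independently of $n$.

By (4.1), $c_\mu$ is a polynomial in $n$ of degree at most $d$ for large $n$. Its coefficient of $n^d$ is $\langle s_\lambda,\ h_\mu s_{(1,1)}^d\rangle/d!$. It suffices to show that this is positive.

Let $\nu$ consist of the first $|\mu|$ boxes of $\lambda$, read row by row. Then $\nu$ dominates $\mu$, so $s_\nu$ occurs in $h_\mu$. By the inequalities, each row of $\lambda/\nu$ has length at most one more than the total length of the other rows. As there are $2d$ boxes, each row has length at most $d$.

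Let $\kappa$ be the partition formed by these row lengths. Then $s_\kappa$ occurs in $s_{\lambda/\nu}$. It also occurs in $s_{(1,1)}^d$, because $\kappa_1\le d$ means that $\kappa'$ dominates $(2^d)$. This proves positivity. ∎

For $n\ge3$ we have $\Psi=C_n$, unless $n=4$ and $\lambda$ is fixed by triality. In that case $\Psi=F_4$ and
$$\lambda=(2a+b,\ a+b,\ a,\ 0),\tag{4.2}$$
where $a$ is the label at the three outer nodes and $b$ is the label at the central node.

**Proposition 4.3.** *Assertion (A4) holds.*

*Proof.* First let $\Sigma\subset C_n$, with $C$-blocks of total size $c$. If $c\le n-k$, then $\chi$ is $\Sigma$-effective by Lemmas 4.1 and 1.2. If $c>n-k$ and $\chi$ were $\Sigma$-effective, then (1.2) would make $o_{(\lambda_k,0,\dots,0)}$ effective for $C_1^{n-k+1}$. Since $\lambda_k\ge2$, this contradicts Lemma 4.2.

Now let $\Psi=F_4$. The hypotheses give $a\ge2$ in (4.2). We show that the root system $\Sigma$ of a mate has at most one pair of long roots. An element of $W(F_4)$ then moves $\Sigma$ into $C_4$, and the first paragraph applies.

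Two orthogonal long roots are $W(F_4)$-conjugate to $2e_3,2e_4$. They are excluded by Lemma 4.2, applied to $o_{(a,0)}$.

Two non-orthogonal, non-proportional long roots generate a closed subsystem of type $A_2$. It is conjugate to $\{\beta_i-\beta_j\}$, where $\beta_1,\beta_2,\beta_3$ are the outer simple roots of $D_4$. With $u_i=e^{-\beta_i}$, the face parallel to these three roots is
$$e^\lambda\prod_{i=1}^3(1+u_i+\dots+u_i^a).$$
By Lemma 1.2, this product would be Schur positive. But its part of degree $a+1$ is $h_{a+1}-p_{a+1}=s_{(a,1)}-s_{(a-1,1,1)}$. ∎

**Proposition 4.4.** *The character $o_\lambda$ is $C_n$-effective if and only if adjacent nonempty columns of $\lambda$ have lengths of opposite parity.*

*Proof.* Let $L=\{l_1,\dots,l_n\}$, which contains $0$. Call $S\subset L$ *admissible* if its elements are at least 2 and lowering each of them by 2 turns $L$ into a set of $n$ distinct integers. Let $\kappa(S)$ be the partition corresponding to that set.

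We have $T_l=U_l-U_{l-2}$ for $l\ge2$, and $T_l=U_l$ for $l\le1$. Lowering $l$ creates an inversion exactly when $l-1\in L\smallsetminus S$. Therefore
$$o_\lambda=\sum_{S\text{ admissible}}(-1)^{\#\{l\in S\,:\ l-1\notin L\smallsetminus S\}}\ sp_{\kappa(S)}.\tag{4.3}$$
The partitions $\kappa(S)$ are distinct, because lowering preserves the order within each parity class.

Split $L$ into maximal runs $R_0<R_1<\dots<R_r$ of consecutive integers. The condition on columns says that exactly one integer is missing between adjacent runs, and that $|R_1|,\dots,|R_{r-1}|$ are odd.

If at least two integers are missing just below some $R_j$ with $j\ge 1$, then $S=\{\min R_j\}$ has sign $-1$. So assume that all gaps have size one. If $|R_j|$ is even for some $1\le j<r$, let $S$ consist of $\min R_{j+1}$ and the elements of $R_j$ in even positions, counted from below. This set is admissible and has sign $-1$.

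Conversely, assume the condition. The elements of $L$ with the parity of $\max R_0$ form an unbroken progression of step 2 starting at 0 or 1. None of them can lie in an admissible set, and neither can any element of $R_0$. So an admissible $S$ contains only elements in even positions of $R_1,\dots,R_r$. Their predecessors lie in $L\smallsetminus S$, so every sign in (4.3) is positive. ∎

## 5. Types $C$, $F_4$ and $G_2$

**Lemma 5.1.** *If $\Phi=C_4$ and $\Psi=F_4$, then $\lambda=(1,1,0,0)$ or $(3,2,1,0)$.*

*Proof.* Let $\tau\in W(F_4)$ be a triality of order 3 preserving the dominant chamber of the short roots $D_4$. The weight polytope has at most two vertices in this chamber, namely $(\lambda_1,\lambda_2,\lambda_3,\pm\lambda_4)$. Since $\tau$ permutes them, it fixes them. So $\lambda$ has the form (4.2).

A power of $\tau$ carries the face for $\xi=(1,0,0,0)$ to the face for $\xi=(1,1,1,1)$. The latter is an irreducible character of the short subsystem $A_3$. Hence the former is irreducible for $D_3$, that is, $sp_{(a+b,a,0)}=o_{(a+b,a,0)}$.

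By (4.3), the set $\{a+b+2,a+1,0\}$ then has no nonempty admissible subset. As $\lambda\ne0$, this forces $a\le1$ and $b=1$. ∎

**Proposition 5.2.** *Assertion (A6) holds.*

*Proof.* In type $C_n$ we have $\lambda_n=b>0$. So $\Psi=\Phi$ by Lemmas 2.1 and 5.1.

A subsystem $\Sigma$ that is not closed contains orthogonal short roots $\alpha,\beta$ with $\alpha+\beta\in\Phi\smallsetminus\Sigma$. The plane they span meets $\Sigma$ in $\{\pm\alpha,\pm\beta\}$. After applying the Weyl group, we may assume that this is the plane of the double bond.

The corresponding face is, up to translation, the $B_2$-character of highest weight $(p,q)$, with $2q=a$ and $p-q=b$. By Lemmas 1.2 and 3.4, $\chi$ is not $\Sigma$-effective. ∎

**Proposition 5.3.** *Assertion (A5) holds.*

*Proof.* Here $\Psi=\Phi$, and the only full-rank subsystem that is not closed is the set $\Sigma$ of short roots. Let $\Delta_\Sigma$ be its Weyl denominator.

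We write weights in the basis $\varpi_1,\varpi_2$ of fundamental weights of the long-root subgroup $\mathrm{SL}_3$. The fundamental weights of $G_2$ are $\varpi_1$ and $\varpi_1+\varpi_2$. Let $b$ be the label of $\lambda$ at the long simple root, and put $(P,R)=(a+b+1,\,b)$. Grouping the terms of Weyl's formula, as in [GKRS], gives
$$\chi\,\Delta_\Sigma=\psi_{(P,R)}-\psi_{(R,P)},$$
where $\psi$ denotes an irreducible character of $\mathrm{SL}_3$.

The $\Sigma$-multiplicities of $\chi$ are the coefficients of $\chi\Delta_\Sigma$ in the open $\Sigma$-dominant chamber. This chamber consists of the weights $(p,q)$ with $p>q\ge0$, together with their reflections in the line $\mathbb R\varpi_1$. That reflection fixes $\chi\Delta_\Sigma$. Let $m$ denote weight multiplicity in $\psi_{(P,R)}$. Then $\chi$ is $\Sigma$-effective if and only if
$$m(p,q)\ge m(q,p)\qquad\text{for all }p>q\ge0.\tag{5.1}$$

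For a dominant weight, $m(p,q)=1+\min(P,R,i,j)$ if
$$i=\tfrac13(2P+R-2p-q),\qquad j=\tfrac13(P+2R-p-2q)$$
are nonnegative integers, and $m(p,q)=0$ otherwise [FH, §13.2].

If $a\equiv1\pmod3$, then $m(1,0)=0<m(0,1)$. If $a\equiv0\pmod3$, then $m(2,0)=0<m(0,2)$, because $\lambda\ne0$ gives $P+2R\ge4$. In both cases (5.1) fails.

Let $a\equiv2\pmod3$. Both sides of (5.1) vanish unless $3\mid p-q$. In that case, let $j'$ be the value of $j$ at $(q,p)$. Then $3(i-j')=P-R>0$ and $3(j-j')=p-q>0$. So (5.1) holds. ∎

## 6. The main theorems

*Proof of Theorem A.* The first assertion is Proposition 2.2. Assertions (A2)–(A6) are Propositions 3.1, 3.5, 4.3, 5.3 and 5.2.

For (A1), suppose that $\Psi\ne\Phi$. By Lemma 2.1, $\Phi$ is $A_2$ or $D_n$ with $n\ge3$. The reflection in a long root of $\Psi$ acts on $\Phi$ as an element of $W(\Phi)$ composed with a nontrivial diagram automorphism. That automorphism fixes $\lambda$, contrary to hypothesis. So $\Psi=\Phi$. Every subsystem of a simply laced root system is closed, so every mate is conjugate to a subgroup of $G$. ∎

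*Proof of Theorem B.* We seek the full-rank $\Sigma$ with $|\Sigma|\ge|\Phi|$ for which $\chi$ is effective and which are not $\mathrm{Aut}(\chi)$-conjugate to $\Phi$. There are none if $\Psi=\Phi$. We go through the other cases of Lemma 2.1.

If $\Phi=B_n$, then $\Psi=BC_n$ and $\lambda$ is integral. The only candidate is $C_n$, which occurs by Lemma 3.2. This mate is reducible, since its roots do not generate $Q$, so it is not conjugate to $G$. This gives (B1).

If $\Phi=A_2$, then $\lambda$ has labels $(r,r)$. By [HY, Thm. 1.2(iv)], the other mates have type $A_1\times A_1$ for every $r$, type $A_2$ for $r\le3$, and type $G_2$ for $r\le2$. This gives (B2).

If $(\Psi,\Phi)=(C_n,D_n)$, a subsystem with at least two blocks has at most $2(n-1)^2+2<2n(n-1)$ roots. So $\Sigma=C_n$, and Proposition 4.4 gives (B3).

Finally let $\Psi=F_4$. A subsystem with at least 24 roots has type $D_4$, $B_4$, $C_4$ or $F_4$. Thus it is the set of short roots, or a conjugate of $C_4$, or it contains all long roots. Only the last possibility remains to be treated.

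If $\Phi=D_4$, then $\chi$ must be $C_1^4$-effective. Theorem C applied to (4.2) gives $a,b\le1$, which leaves the three weights in (B4). If $\Phi=C_4$, Lemma 5.1 leaves the two weights in (B5). Let $\theta$ be the 26-dimensional character of $F_4$.

- For $\lambda=(1,1,0,0)$, the character $\chi$ is $\theta+2$ in type $D_4$ and $\theta+1$ in type $C_4$. Both are $F_4$-effective.
- The weight $(3,2,1,0)$ is half the sum of the positive short roots. In each of $D_4$, $C_4$ and $F_4$, doubling the short roots gives a root system with the same Weyl group. Weyl's formulas therefore show that the irreducible character with this highest weight is $\prod_{\alpha>0\text{ short}}(e^{\alpha/2}+e^{-\alpha/2})$ in all three types. So it is $F_4$-effective.
- For $\lambda=(2,1,1,0)$ in type $D_4$, we have
$$\chi=\wedge^2(\theta+2)-(\theta+2)=\wedge^2\theta+\theta-1.$$
The trivial character of $F_4$ has multiplicity $-1$ here. But $\theta$ contains the trivial character of $B_4$, so $\chi$ is $B_4$-effective.

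The long-root subsystem $D_4$ is closed in $B_4$, which is closed in $F_4$. The mate with long roots $D_4$ is reducible, so it is not conjugate to $G$. This gives (B4) and (B5). ∎

*Proof of Theorem D.* By [Hu] (see also [HY, Thm. 1.7(iii)]), the formal character of $G_{\mathfrak l}$ is independent of $\mathfrak l$. So $G_{\mathfrak l}$ is conjugate to a mate of $G$. By Proposition 2.2, we may argue one cluster at a time.

Under either set of hypotheses, a cluster with several factors is $A_1^t$ acting on $(\mathbb C^d)^{\otimes t}$, with $d\ge4$ even. Every mate of such a cluster is conjugate to it, and the same holds for a single $A_1$ in even dimension [HY, Cor. 1.4]. All other clusters are almost simple. For these, (D1) follows from (A1), (A5) and (A6), and (D2) follows from Theorem B. ∎
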